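\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,hyperref}

\newtheorem*{thm-no-num}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gm}{\mathbb{G}_{\rm m}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\bfk}{\mathbf{k}}
\renewcommand{\H}{{\rm H}}
\newcommand{\Car}{{\rm C}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
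\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title[Brauer groups of $\Mcal_g$ and $\Acal_3$ over a regular base]{The Brauer groups of moduli of smooth curves and abelian threefolds over a regular base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the whole Brauer group of the moduli stack of smooth curves of genus $g\geq 3$ over every connected regular noetherian scheme $S$. It is $\Br(S)\oplus\ZZ/2\ZZ$ when $g=3$ and $2$ is invertible on $S$, and also, in every genus, when $S$ is a scheme over the field with four elements. In all other cases it is $\Br(S)$. The class in characteristic two is built from the Schwarzian derivative. We deduce the Brauer group of the moduli stack of principally polarized abelian threefolds over the same bases.
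\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Brauer groups of moduli of curves}
An element of $\Br(\Mcal_g)$ attaches to each family of smooth curves of genus $g$ a Brauer class on the base of the family. We are interested in the elements that are not \emph{constant}, that is, not pulled back from the ground scheme. Earlier work gives the following picture.
\begin{itemize}
\item[$g\leq 2$:] The group $\Br(\Mcal_{1,1})$ was computed over $\ZZ$ by Antieau and Meier \cite{AM}, and over all fields by Di Lorenzo and Pirisi \cite{DLP2}. Shin \cite{Shin} had found that in characteristic two it is nonzero over an algebraically closed field, and that over a finite field its structure depends on whether the field contains $\FF_4$. The part of $\Br(\Mcal_2)$ prime to the characteristic is described in \cite{DLP1}, in characteristic different from two.
\item[$g=3$:] For a field $\bfk$ of characteristic $p\neq 2$, the main theorem of Di Lorenzo and Pirisi \cite{DLP3} says that $\Br(\Mcal_{3,\bfk})=\Br(\bfk)\oplus\ZZ/2\ZZ\oplus B_p$, where $B_0=0$ and $B_p$ is an undetermined $p$-primary group for $p>0$. The factor $\ZZ/2\ZZ$ is generated by the second Galois--Stiefel--Whitney class $\gamma$ of the $28$ odd theta-characteristics.
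\item[$g\geq 4$:] Over $\mathbb{C}$ the Brauer group vanishes for topological reasons \cite{KS}, \cite[Theorem 4.1]{FP}.
\end{itemize}
For stable curves, Bartling and Ito \cite{BI} proved that $\Br(\Mbar_g)$ vanishes over $\ZZ$ and over $\overline{\QQ}$.

In genus three this leaves open the group $B_p$, all of characteristic two, and bases such as $\Spec(\ZZ)$. We settle the three problems, and we do so in every genus $g\geq 3$.

\begin{thm-no-num}
Let $g\geq 3$ and let $S$ be a connected regular noetherian scheme.
\begin{itemize}
\item If $g=3$ and $2$ is invertible on $S$, then $\Br(\Mcal_{g,S})=\Br(S)\oplus\ZZ/2\ZZ\cdot\gamma$.
\item If $S$ is a scheme over $\FF_4$, then $\Br(\Mcal_{g,S})=\Br(S)\oplus\ZZ/2\ZZ\cdot\alpha$, for an explicit class $\alpha\in\Br(\Mcal_{g,\FF_4})$.
\item In all other cases $\Br(\Mcal_{g,S})=\Br(S)$.
\end{itemize}
\end{thm-no-num}

In particular $B_p=0$, and for every $g\geq 3$ we have
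\[\Br(\Mcal_{g,\ZZ})=\Br(\Mcal_{g,\FF_2})=0,\qquad \Br(\Mcal_{g,\FF_4})=\Br(\Mcal_{g,\overline{\FF}_2})=\ZZ/2\ZZ.\]
So the vanishing known over $\mathbb{C}$ for $g\geq4$ fails in characteristic two, in every genus. In genus three, $\alpha$ is not a reduction of $\gamma$: the class $\gamma$ does not extend across the prime $2$. The two classes also behave differently with respect to the Torelli morphism.

\begin{thm-no-num}
Let $\Acal_3$ be the moduli stack of principally polarized abelian threefolds, and let $S$ be as above. Then $\Br(\Acal_{3,S})=\Br(S)\oplus\ZZ/2\ZZ$ if $2$ is invertible on $S$, and $\Br(\Acal_{3,S})=\Br(S)$ otherwise.
\end{thm-no-num}

\subsection*{Differential forms}
The computation in \cite{DLP3} relies on homotopy invariance, which fails for $p$-torsion in characteristic $p$. We describe this torsion by differential forms, and proceed in three steps.

First we show that the $p$-primary classes on $\Mbar_g$ are constant. As in Arbarello and Cornalba \cite{AC}, we restrict to the boundary and use induction on the genus. Their topological input is replaced by a Lefschetz theorem for torsors under quadratic differentials (Proposition \ref{prop:lefschetz}). We prove it by the method of Bogomolov and Reider, which was carried over to characteristic $p$ by Shepherd-Barron \cite{SB}. Degrees are measured against powers of a $\psi$ class, an idea due to Pandharipande \cite{Pan}.

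Next we use Kato's refined Swan conductor \cite{Kato} to show that classes on $\Mcal_g$ are tame along the boundary. Only one residue is then possible: the double cover given by the two branches at a non-separating node, for $p=2$.

Finally we construct a class $\alpha$ with this residue. In characteristic two the Schwarzian derivative, divided by six, has the form $b'+b^2$. We show that the Cartier operator of $\Mcal_g$ sends the quadratic differential $\eta^2$ to $\eta'$. Together with a root of $\zeta^2+\zeta=1$, these two facts produce a $\mu_2$-gerbe on $\Mcal_g$. A related Schwarzian appears in the work on tame covers in characteristic two of Sugiyama and Yasuda \cite{SY} and of Kedlaya, Litt and Witaszek \cite{KLW}.

\subsection*{Notation}
Cohomology is \'etale unless stated otherwise, and $\Br(\Xcal)=\H^2(\Xcal,\Gm)$. For an abelian group $A$ we write $A_r$ for the $r$-torsion and $A\{\ell\}$ for the $\ell$-primary torsion. Differential forms are absolute unless a base is indicated. We write $\omega$ for the dualizing sheaf of a family of curves $\pi$, and we set $\EE=\pi_*\omega$ and $\lambda=\det\EE$. Line bundles are written additively in numerical computations.

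\section{Preliminaries}
This section collects what we need about Brauer groups, wild ramification and stable curves.

\subsection{Brauer groups and logarithmic forms}\label{sub:br}
Let $\Xcal$ be a regular noetherian Deligne--Mumford stack. Then $\Br(\Xcal)$ is torsion and injects into the Brauer group of every dense open substack \cite[Proposition 2.5]{AM}. The injection is bijective if the complement has codimension at least two \cite{Ces}, \cite[Proposition 2.2]{BI}. If $\Xcal$ is an integral scheme, then $\Br(\Xcal)$ is the intersection of the Brauer groups of its local rings of dimension one \cite[Theorem 6.2]{Ces}.

Suppose that $\Xcal$ is smooth over a field which is finitely generated over a perfect field of characteristic $p>0$. Let $Z^1\subset\Omega^1$ be the sheaf of closed forms, let $\Car$ be the Cartier operator, and set $\nu=\Gm/\Gm^p$. We have exact sequences
\begin{gather}
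0\to\nu\xrightarrow{\dlog}Z^1\xrightarrow{1-\Car}\Omega^1\to0,\label{eq:nu}\\
0\to\Pic(\Xcal)/p\to\H^1(\Xcal,\nu)\to\Br(\Xcal)_p\to0.\label{eq:kummer}
\end{gather}
The Cartier operator satisfies $\Car(c^p\dlog u)=c\dlog u$. For a closed form $a$ and a vector field $v$ it is given by Cartier's formula \cite[Section 7.1]{Katz}
\begin{equation}\label{eq:cartier}
(\Car a)(v)^p=a(v^p)-v^{p-1}(a(v)).
\end{equation}

\subsection{Wild ramification}
The next lemma is a form of the refined Swan conductor \cite{Kato}. We include a proof.

\begin{lm}\label{lm:swan}
Let $\Xcal$ be a smooth Deligne--Mumford stack of finite type over a finitely generated field of characteristic $p$. Let $D$ be a relative normal crossings divisor and let $j$ be the inclusion of its complement. Suppose that $\H^0(\Xcal,R^2j_*\Gm)_p\neq0$. Then there are a connected component $D^\circ$ of the smooth locus of $D$ and either
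\begin{itemize}
\item a nonzero section of $\Omega^1_{D^\circ}\otimes N$, or
\item a nonzero section of $\Omega^2_\Xcal(\log D)|_{D^\circ}\otimes N^{m}$ for some $m\geq2$,
\end{itemize}
where $N$ is the normal bundle of $D^\circ$.
\end{lm}
\begin{proof}
Let $A$ be a strict local ring of $\Xcal$, let $t_1,\dots,t_r$ be equations of the branches of $D$, and set $A'=A[1/t_1\cdots t_r]$. Since $\Pic(A')=0$, the $p$-torsion of the stalk of $R^2j_*\Gm$ is $\Omega^1_{A'}/(1-\Car)Z^1_{A'}$. We write $\equiv$ for equality in this group. For $m\in\mathbb{N}^r$ set $\Omega^q(m)=t^{-m}\Omega^q_A(\log D)$.

The operator $\Car$ sends closed forms in $\Omega^1(m)$ into $\Omega^1(\lfloor m/p\rfloor)$. Indeed, if $p\nmid m_i$ the leading term along $t_i$ of a closed form is exact, and if $p$ divides $m$ then $\Car(t^{-m}z)=t^{-m/p}\Car z$. We make three observations.

(a) \emph{Every form in $\Omega^1(0)$ is $\equiv0$.} This group is generated by the forms $a\dlog u$ with $a\in A$ and $u\in A'^\times$, and we can solve $c^p-c=a$ in $A$.

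(b) \emph{If $\theta\in\Omega^1(m)$, $m_1\geq1$ and $d\theta\in\Omega^2(m-e_1)$, then $\theta$ is equivalent to a form in $\Omega^1(m-e_1)$.} Using \'etale coordinates, choose a section of $A\to A/t_1$ preserving $t_2,\dots,t_r$. Write $\theta=z+\theta'$ with $\theta'\in\Omega^1(m-e_1)$ and
\[z=t_1^{-m_1}(a+b\dlog t_1),\]
where $a$ and $b$ are pulled back from the branch $t_1=0$. The form $dz$ has the same shape and lies in $\Omega^2(m-e_1)$, so $dz=0$. Hence $\theta\equiv\Car z+\theta'$.

(c) \emph{If $r=1$, $m\geq 1$ and $\theta\in\Omega^1(m)$ is $\equiv0$, then $d\theta\in\Omega^2(m-1)$.} Write $\theta=(1-\Car)z$. As $\Car$ lowers every positive pole order, we have $z\in\Omega^1(m)$. So $d\theta=-d\Car z$ lies in $\Omega^2(m-1)$.

Let $s\neq0$ be a $p$-torsion section of $R^2j_*\Gm$. If $s$ vanished at the generic points of $D$, then by (c) and (b) we could lower the poles of any local representative down to $m=0$, and (a) would give $s=0$. So $s$ is nonzero on some $D^\circ$. Let $m\geq1$ be minimal such that $s$ is represented locally along $D^\circ$ by forms $\theta\in\Omega^1(m)$. By (c) the forms $d\theta$ glue to a section of $\Omega^2_\Xcal(\log D)|_{D^\circ}\otimes N^m$, and by (b) this section is nonzero. If $m=1$ it is locally $t_1^{-1}(da+(a+db)\wedge\dlog t_1)$. Then its residue $t_1^{-1}(a+db)$ is a nonzero section of $\Omega^1_{D^\circ}\otimes N$.
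\end{proof}

\subsection{Stable curves}\label{sub:stable}
We denote by $\Delta_0\subset\Mbar_{g,n}$ the divisor of curves with a non-separating node, and by $\xi\colon\Mbar_{g-1,n+2}\to\Mbar_{g,n}$ the gluing map onto it. The other boundary divisors of $\Mbar_g$ are $\Delta_1,\dots,\Delta_{\lfloor g/2\rfloor}$. The class of $\Delta_i$ is $\delta_i$. Over an algebraically closed field of characteristic $p\geq 0$ we use the following facts.
\begin{itemize}
\item[(M1)] The stack $\Mbar_{g,n}$ is simply connected. For $g\geq3$, its Picard group is the direct sum of a finite $p$-group (trivial if $p=0$) and the free group on $\lambda$, the $\psi$ classes and the boundary divisors \cite[Section 5]{FV}.
\item[(M2)] Each $\psi$ class is nef and big, and it is big on every subvariety not contained in the boundary \cite[Theorem 0.4]{Keel}.
\item[(M3)] The stack $\Mbar_{g,n}$ has a finite flat cover by a smooth projective variety \cite[Theorem 2.1]{KV}. In particular the Hodge index theorem applies: if the $H_i$ are nef, the form $A\cdot B\cdot H_1\cdots H_{d-2}$ on divisors has at most one positive eigenvalue, where $d=\dim\Mbar_{g,n}$.
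\end{itemize}
We also need some of the test curves of \cite{GKM}.

\begin{lm}\label{lm:test}
Let $g\geq3$. Over any field there are maps $B_i\colon\PP^1\to\Mbar_g$, for $0\leq i\leq g/2$, such that $B_i^*\delta_j$ has degree $-1$ if $i=j$ and $0$ otherwise.
\end{lm}
\begin{proof}
Start from the universal curve over $\Mbar_{0,4}=\PP^1$. For $B_0$, attach to the four markings a fixed stable $4$-pointed curve of genus $g-3$. For $B_i$ with $i>0$, attach a fixed curve of genus $i$ to one marking and a fixed $3$-pointed curve of genus $g-2-i$ to the others. Each attaching node contributes $-1$ to the degree. Each of the three singular fibers of the universal curve contributes $1$ to $\delta_0$.
\end{proof}

Let $g\geq1$ and number the markings of $\Mbar_{g,n+1}$ as $p_0,\dots,p_n$. Set $\psi=\psi_0$ and $d=3g-2+n$. For divisor classes $A,B$ define
\[\deg A=24^gg!\int A\,\psi^{d-1},\qquad (A,B)=24^gg!\int A\,B\,\psi^{d-2}\quad(d\geq 2).\]
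By (M2) effective divisors have nonnegative degree, and those of degree zero are supported on the boundary. For $1\leq i<j\leq n$, let $\delta_{\{i,j\}}$ be the divisor of curves with a rational tail carrying exactly $p_i$ and $p_j$.

\begin{lm}\label{lm:degree}
\begin{enumerate}
\item Pullback along a map that forgets markings other than $p_0$ preserves degrees.
\item We have $\deg\psi=1$, $\deg\psi_i=2g-2+n$ for $i>0$, $\deg\delta_0=12g$ and $\deg\delta_{\{i,j\}}=1$. All other boundary divisors have degree zero. If $g\geq3$, every line bundle has degree in $\frac15\ZZ$.
\item If $g\geq2$, then $(\delta_0,A)=12g\deg\xi^*A$ and $\deg\xi^*\delta_0=8g-8$.
\end{enumerate}
\end{lm}
\begin{proof}
These intersection numbers do not depend on the characteristic. Part (1) is the string equation. The listed degrees and the first formula in (3) follow from the string and dilaton equations, the equality $2\delta_0=\xi_*1$, and $\int_{\Mbar_{g,1}}\psi^{3g-2}=1/(24^gg!)$. On each of the other boundary divisors the component not containing $p_0$ has moduli, so $\psi^{d-1}$ vanishes. By \cite{Pan} we have $\deg\lambda=g(g+4)/5$, and (M1) completes (2).

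For the last formula we may take $n=0$. If $a,b$ are the glued markings, then $\xi^*\delta_0$ is $\delta_0-\psi_a-\psi_b$ plus the boundary divisors that separate $a$ from $b$. The latter have degree zero, so we get $12(g-1)-2(2g-2)$.
\end{proof}

\section{Brauer groups of moduli of stable curves}
The goal of this section is to show that $\Mbar_g$ has only constant $p$-primary Brauer classes in characteristic $p$ (Theorem \ref{thm:stable}). The ground field $\bfk$ is algebraically closed of characteristic $p>0$, except in Corollary \ref{cor:pic} and Theorem \ref{thm:stable}.

\subsection{Differential forms of low degree}

\begin{lm}\label{lm:slope}
Let $g\geq1$ and let $N$ be a line bundle on $\Xcal=\Mbar_{g,n+1}$ with a nonzero map to $\Omega^1_\Xcal(\log\Delta_0)^{\otimes j}$. Then $\deg N\leq j(4g-2)$.
\end{lm}
\begin{proof}
Let $\rho\colon\Xcal\to\Mbar_{g,1}$ be the map that remembers $p_0$. Let $\omega_i$ be the pullback of $\psi_1$ along the map to $\Mbar_{g,2}$ that remembers $p_0$ and $p_i$. It has degree $2g-1$.

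In the $n$-th fiber power of the universal curve over $\Mbar_{g,1}$, consider the open substack $\Xcal^\circ$ where the curve is irreducible, the $p_i$ are smooth points different from $p_0$, and at most one pair of them coincide. It is also an open substack of $\Xcal$, and all divisors in its complement have degree zero. On $\Xcal^\circ$ we have an exact sequence
\[0\to\rho^*\Omega^1_{\Mbar_{g,1}}(\log\Delta_0)\to\Omega^1_\Xcal(\log\Delta_0)\to\textstyle\bigoplus_{i=1}^n\omega_i\to0.\]
The first term is $\rho^*\pi_*(\omega^2(p_0))$. It embeds in the pushforward of $\omega_{n+1}^2$ from $\Mbar_{g,n+2}$.

The sequence induces a filtration of the $j$-th tensor power, and $N$ maps nontrivially to one of its graded pieces. Add one new marking for each occurrence of the first term in that piece. We obtain a nonzero map from the pullback of $N$ to a product of at most $2j$ line bundles $\omega_i$, with poles only along divisors of degree zero. Thus $\deg N\leq 2j(2g-1)$.
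\end{proof}

\begin{prop}\label{prop:forms}
For all $(g,n)$ we have $\H^0(\Mbar_{g,n},\Omega^1)=\H^0(\Mbar_{g,n},\Omega^2)=0$.
\end{prop}
\begin{proof}
In genus zero the variety is rational. Let $g\geq1$. Pulling back to the universal curve, we may assume $n\geq1$. By induction on $g$, a $j$-form with $j=1,2$ is killed by $\xi^*$, so it is a section of $\Omega^j(\log\Delta_0)(-\Delta_0)$. Exterior powers embed in tensor powers by antisymmetrization. If the form were nonzero, Lemma \ref{lm:slope} would give $12g\leq8g-4$.
\end{proof}

It follows that $\H^0(\Mbar_{g,n},\nu)=0$, so the finite $p$-group in (M1) is trivial. The next statement is contained in \cite[Theorem A]{FV} when the characteristic is not two or $g\leq5$.

\begin{cor}\label{cor:pic}
Let $g\geq3$ and let $\bfk$ be any field. The Picard scheme of $\Mbar_{g,\bfk}$ is the constant free group on $\lambda$ and the $\delta_i$. In particular $\Pic(\Mcal_{g,\bfk})=\ZZ\lambda$ and $\Ocal(\Mcal_{g,\bfk})^\times=\bfk^\times$.
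\end{cor}
\begin{proof}
It remains to see that $\H^1(\Mbar_g,\Ocal)=0$ when $\bfk$ is algebraically closed of characteristic $p>0$. The kernel of Frobenius on this space is $\H^0(d\Ocal)\subset\H^0(\Omega^1)=0$. So the space is spanned by Frobenius-fixed vectors. These come from $\H^1(\Mbar_g,\ZZ/p\ZZ)$, which is zero by (M1).
\end{proof}

\begin{lm}\label{lm:h0}
For $g\geq2$ we have $\H^0(\Mbar_{g,n+1},\psi^2)=\H^0(\Mbar_{g,1},\psi^2)$. For $g\geq3$ this group is zero.
\end{lm}
\begin{proof}
If $\rho$ forgets one marking other than $p_0$, then $\rho_*\psi^2=\psi^2\otimes\rho_*\Ocal(2p_0)=\psi^2$, because $h^0(\Ocal(2p_0))=1$ on a general curve. This proves the first claim.

Let $\Delta$ be the whole boundary of $\Mbar_g$. Then $\H^0(\Mbar_{g,1},\psi^2)=\H^0(\Mbar_g,\Omega^1(\log\Delta))$. The residues of a logarithmic form give a linear relation among the classes of the $\delta_i$ in $\H^1(\Omega^1)$. These classes are independent by Lemma \ref{lm:test}. So the form is regular, and it vanishes by Proposition \ref{prop:forms}.
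\end{proof}

\subsection{A Lefschetz theorem for quadratic differentials}
We will use Langer's form of the Bogomolov inequality \cite[Theorem 3.2]{Lan}. Let $H$ be a nef and big divisor on a smooth projective variety of dimension $d$ in characteristic $p$, and let $V$ be a torsion-free sheaf of rank two with $(c_1^2-4c_2)H^{d-2}>0$. Then some Frobenius pullback of $V$ is not slope semistable with respect to $H$.

\begin{prop}\label{prop:lefschetz}
For $g\geq4$ and $n\geq0$, the map
\[\xi^*\colon\H^1(\Mbar_{g,n+1},\psi^2)\longrightarrow\H^1(\Mbar_{g-1,n+3},\psi^2)\]
is injective.
\end{prop}
\begin{proof}
Set $\Xcal=\Mbar_{g,n+1}$. Let $\Tcal$ be a $\psi^2$-torsor on $\Xcal$ and let $s$ be a section of $\xi^*\Tcal$.

\emph{Step 1: descent to $\Delta_0$.} By Lemma \ref{lm:h0} the section $s$ is unique, so it descends to the normalization $[\Mbar_{g-1,n+3}/S_2]$ of $\Delta_0$. We compare its values on two branches of $\Delta_0$. They meet along a stratum of codimension two, whose general curve is either irreducible or has two components meeting twice.

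The first stratum is covered by $\Mbar_{g-2,n+5}$, with two pairs of markings $A,B$ to be glued. We get two sections $s_A,s_B$. By Lemma \ref{lm:h0} their difference comes from some $u\in\H^0(\Mbar_{g-2,1},\psi^2)$. Fix a smooth pointed curve of genus $g-3$. For a pair of points $A$ on it, let $\varphi(A)$ be the value of $u$ at the curve obtained by gluing $A$. For three general pairs $A,B,C$ we have
\[s_A-s_B=\varphi(C),\qquad s_B-s_C=\varphi(A),\qquad s_A-s_C=\varphi(B).\]
Hence $\varphi(A)+\varphi(C)=\varphi(B)$, which forces $\varphi$ to be constant and then zero. So $u$ vanishes on $\Delta_0\subset\Mbar_{g-2,1}$. Since $\deg(2\psi-\delta_0)<0$, we get $u=0$.

Now consider a stratum with two components. If the component not containing $p_0$ has no moduli, the other one has genus $g-1$, and the two sections agree by Lemma \ref{lm:h0}. Let $T$ be the union of the closures of the remaining strata with two components. The class $\psi^{d-2}$ has degree zero on each of them.

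We have shown that $\Tcal$ is trivial on $\Delta_0\smallsetminus T$. So on $\Xcal\smallsetminus T$ it is induced by a torsor under $L^{-1}$, where $L=\delta_0-2\psi$. This is the torsor of splittings of an extension of $L$ by $\Ocal$. Its reflexive extension to $\Xcal$ sits in an exact sequence
\[0\to\Ocal\to V\to L\otimes I\to0,\]
with $\Ocal/I$ supported on $T$. In particular $c_2(V)\psi^{d-2}=0$.

\emph{Step 2: $V$ is unstable.} By Lemma \ref{lm:degree},
\[\deg L=12g-2,\qquad (L,L)=96g^2-144g+4>60g^2.\]
By Langer's theorem, a Frobenius pullback of $V$ is unstable on the cover given by (M3). Pass to a normal closure of this cover. The destabilizing line is unique, hence Galois invariant, so it is defined over a purely inseparable extension of $\bfk(\Xcal)$. Therefore, for some $q=p^e$, there is a saturated line subsheaf $M\subset F^{e*}V$ on $\Xcal$ such that $N=2M-qL$ has positive degree. Take $e$ minimal.

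Since $\deg M>0$, the map $M\to L^q$ is nonzero. So $M=qL-E$ with $E$ effective. The class $c_2(F^{e*}V)$ is the sum of $M\cdot E$ and an effective cycle, and thus
\begin{equation}\label{eq:reider}
(M,E)\leq0,\qquad (N,N)=q^2(L,L)-4(M,E)>60g^2.
\end{equation}
As $(\psi,\psi)=1$, the Hodge index theorem gives $\deg N>7g$. Suppose $e>0$. By minimality and Cartier descent, $M$ is not preserved by the canonical connection of $F^{e*}V$. Its second fundamental form is then a nonzero map $N\to\Omega^1_\Xcal$, which contradicts Lemma \ref{lm:slope}. Hence $e=0$ and $N=L-2E$.

\emph{Step 3: $E$ has degree zero.} Set $y=\deg\xi^*E$. By Lemma \ref{lm:degree} we have $y\geq0$, $y\in\frac15\ZZ$ and $(\delta_0,E)=12gy$. Both $N$ and $\delta_0$ have positive square and positive degree, so $(N,\delta_0)>0$. This means that $y+1<4g-4$. The first inequality in \eqref{eq:reider} and the Hodge index theorem give
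\[12gy+1\leq(E+\psi,E+\psi)\leq\frac{(E+\psi,\delta_0)^2}{(\delta_0,\delta_0)}=\frac{12g\,(y+1)^2}{8g-8}.\]
Thus $y<(y+1)^2/(8g-8)<(y+1)/2$, so $y<1$. The same inequality now gives $y<4/(8g-8)\leq1/6$. Therefore $y=0$.

It follows that $\Delta_0$ is not a component of $E$, and by (M2) the divisor $\xi^*E$ is a sum of boundary divisors of degree zero. In the bases given by (M1), the coefficients of $\lambda$, $\psi_0,\dots,\psi_n$, $\delta_0$ and $\delta_{\{i,j\}}$ in $E$ are equal to the coefficients of the classes with the same names in $\xi^*E$. So they all vanish, and $\deg E=0$.

\emph{Step 4: $E$ is zero.} The saturated subsheaf $L(-E)\subset V$ defines a rational section of $\Tcal$ whose polar divisor is exactly $E$. Its leading term along each component $E_i$ of $E$ is a nonzero section of $\psi^2(E)|_{E_i}$.

Suppose $E\neq0$ and let $H$ be ample. Let $m$ be maximal such that $E\,\psi^mH^{d-1-m}>0$. By Step 3 we have $m\leq d-2$. Set $\langle A,B\rangle=A\,B\,\psi^mH^{d-2-m}$. Then $\langle\psi,\psi\rangle>0$, $\langle E,\psi\rangle=0$ and $\langle E,H\rangle>0$. The Hodge index theorem gives $\langle E,E\rangle<0$. But $E+2\psi$ is effective on each $E_i$, so $\langle E,E\rangle=\langle E+2\psi,E\rangle\geq0$. This contradiction shows that $E=0$, so $\Tcal$ is trivial.
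\end{proof}

\subsection{The case of genus three}
The induction starts from plane quartics.

\begin{lm}\label{lm:three}
For every $m\geq0$ we have $\Br(\Mbar_{3,m})_p=0$.
\end{lm}
\begin{proof}
Suppose first that $m\leq3$. Let $P$ be the projective space of plane quartics through $m$ coordinate points, and let $P^\circ$ be the open subset of stable pointed curves. Quartics singular at a marked point form a subset of codimension two. Those singular at some other point form a constructible irreducible subset of positive codimension. It meets $P^\circ$, as it contains a union of four general lines. Hence $P\smallsetminus P^\circ$ has codimension at least two and $\Br(P^\circ)=0$. A suitable basis of $\H^0(\omega)$ on the generic curve gives a section of $P^\circ\to\Mbar_{3,m}$ over the generic point. So every Brauer class on $\Mbar_{3,m}$ vanishes generically, and hence vanishes.

For $m=n+1>3$ we argue as in the theorem of the cube. Let $(C,p_0)$ be the generic curve over $K=\bfk(\Mcal_{3,1})$ and set $Y=C^n$. The generic fiber of $\Mbar_{3,n+1}\to\Mbar_{3,1}$ is proper and birational over $Y$. By Section \ref{sub:br} we get $\Br(\Mbar_{3,n+1})\subset\Br(Y)$. Let $e_i$ denote pullback along the endomorphism of $Y$ that replaces the $i$-th coordinate by $p_0$. These are commuting idempotents. For a set of indices $I$, put $\pi_I=\prod_{i\in I}(1-e_i)$.

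Let $|I|\geq3$. By the K\"unneth formula, $\pi_I$ kills $\H^a(Y,\Omega^b_{Y/K})$ for $a+b\leq2$. Taking the image of an idempotent is an exact functor. The filtration of $\Omega^b_Y$ with quotients $\Omega_K^{b-c}\otimes\Omega^c_{Y/K}$ shows that $\pi_I$ kills $\H^0(\Omega^1_Y)$, $\H^0(\Omega^2_Y)$ and $\H^1(\Omega^1_Y)$. Since $\Omega^1/Z^1\subset\Omega^2$, it kills $\H^1(Z^1)$. By \eqref{eq:nu} and \eqref{eq:kummer} it kills $\Br(Y)_p$.

Every $\beta\in\Br(\Mbar_{3,n+1})_p$ therefore satisfies
\[\beta=\sum_{|I|\leq2}\pi_I\Bigl(\prod_{i\notin I}e_i\Bigr)\beta.\]
The term indexed by $I$ depends only on the restriction of $\beta$ to the subvariety $C^I$ where $p_i=p_0$ for $i\notin I$. The generic point of $C^I$ lifts to $\Mbar_{3,n+1}$ through the map from $\Mbar_{3,|I|+1}$ that attaches a fixed rational tail at $p_0$. So each term vanishes by the first case.
\end{proof}

\subsection{The $p$-primary Brauer group of $\Mbar_g$}

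\begin{thm}\label{thm:stable}
Let $g\geq3$ and let $\bfk$ be any field of characteristic $p>0$. Then $\Br(\Mbar_{g,\bfk})\{p\}=\Br(\bfk)\{p\}$.
\end{thm}
\begin{proof}
Assume first that $\bfk$ is algebraically closed. View $\Mbar_{g,n+1}$ as the universal curve $\pi$ over $\Mbar_{g,n}$, with moving point $p_0$, so that $\psi=\omega(\sum_{i>0}p_i)$. We have a natural map
\[\Omega^1_{\Mbar_{g,n}}=\pi_*\bigl(\Omega^1_\pi\otimes\omega(\textstyle\sum p_i)\bigr)\longrightarrow\pi_*\psi^2 .\]
It commutes with pullback along gluing maps. It factors through the sheaf $\pi_*(\omega^2(\sum p_i))$ of forms with logarithmic poles on the boundary. Composing with $\dlog$ we get
\[t\colon\H^1(\Mbar_{g,n},\nu)\to\H^1(\Mbar_{g,n},\pi_*\psi^2)\hookrightarrow\H^1(\Mbar_{g,n+1},\psi^2).\]
This map kills the boundary divisors. It also kills $\psi_i$. Indeed, under the map that attaches a fixed elliptic curve at $p_i$, the divisor of elliptic tails pulls back to $-\psi_i$ plus a boundary divisor.

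We claim that the image of $t$ is $\FF_p\cdot t(\lambda)$ for all $g\geq3$ and $n\geq0$. For $g=3$ this follows from \eqref{eq:kummer} and Lemma \ref{lm:three}, since the Picard group is generated by $\lambda$, the $\psi_i$ and the boundary. For $g\geq4$ it follows by induction from Proposition \ref{prop:lefschetz}, because $\xi^*$ commutes with $t$ and $\xi^*\lambda=\lambda$.

Now let $n=0$ and $a\in\H^1(\Mbar_g,\nu)$. After subtracting a multiple of $\lambda$ we have $t(a)=0$. Since $\pi_*\psi^2=\Omega^1(\log\Delta)$, the image of $a$ in $\H^1(\Omega^1)$ is $\sum c_i\delta_i$ with $c_i\in\bfk$. Restricting to the curves $B_i$ and using $\H^1(\PP^1,\nu)=\ZZ/p\ZZ$, we see that $c_i\in\FF_p$. The map $\H^1(\nu)\to\H^1(\Omega^1)$ is injective by \eqref{eq:nu} and Proposition \ref{prop:forms}. So $a$ is the class of a line bundle, and $\Br(\Mbar_g)_p=0$.

Over an arbitrary field, a $p$-primary class is therefore killed by a finite extension. By the Leray spectral sequence in the fppf topology, such classes modulo $\Br(\bfk)$ embed in $\H^1_{\rm fppf}(\bfk,\Pic_{\Mbar_g/\bfk})$. This group is zero by Corollary \ref{cor:pic}. Finally $\Br(\bfk)$ injects, because $\Mbar_g$ has a rational point.
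\end{proof}

\section{The Brauer group of $\Mcal_g$}
We now pass to smooth curves. We bound the $p$-primary Brauer group by studying ramification along the boundary, we construct the class $\alpha$, and we show that $\gamma$ is ramified at the prime $2$. Throughout the section $g\geq3$.

\subsection{Extending classes to the boundary}
Here $\bfk$ is a finitely generated field of characteristic $p>0$, and $j\colon\Mcal_g\to\Mbar_g$ is the inclusion.

\begin{lm}\label{lm:tame}
We have $\H^0(\Mbar_g,R^2j_*\Gm)\{p\}=0$.
\end{lm}
\begin{proof}
We show that the sections in Lemma \ref{lm:swan} vanish on complete curves that cover a dense subset of $D^\circ_{\overline\bfk}$. Note that $\Omega^1(\log\Delta)|_{D^\circ}$ is an extension of $\Ocal$ by $\Omega^1_{D^\circ}$. The differentials of $\bfk$ contribute only a trivial subbundle.

Suppose $D^\circ\subset\Delta_i$ with $i>0$. Fix both components of the curve and move the attaching point along the component $C$ of genus $g-i\geq2$. Then $N|_C=\omega_C^{-1}$. The bundle $\Omega^1_{D^\circ}|_C$ is an extension of $\omega_C$ by a successive extension of trivial bundles. It does not split, because the Kodaira--Spencer class of the universal deformation of $C$ is nonzero. So $\Omega^1_{D^\circ}\otimes N$ has no sections on $C$. For $m\geq2$, the restriction of $\Omega^2(\log\Delta)\otimes N^m$ is filtered by line bundles of negative degree.

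Suppose $D^\circ\subset\Delta_0$. Fix the normalization $C$, of genus $g-1\geq2$, and move the two glued points. The difference map $C\times C\to\Jac(C)$ has two-dimensional image and contracts the diagonal. Taking preimages of hyperplane sections, we find a complete curve disjoint from the diagonal through a general point of $C\times C$. Let $\Gamma$ be its normalization. Both projections $\Gamma\to C$ are nonconstant, so the two pullbacks $\omega_1,\omega_2$ of $\omega_C$ have positive degree. We have $N|_\Gamma=(\omega_1\otimes\omega_2)^{-1}$, and $\Omega^1_{D^\circ}|_\Gamma$ is filtered by $\omega_1$, $\omega_2$ and trivial bundles. So all the bundles in Lemma \ref{lm:swan} are filtered on $\Gamma$ by line bundles of negative degree.
\end{proof}

Let $\iota_i\colon D_i\to\Mbar_g$ be the normalization of $\Delta_i$. We have $R^1j_*\Gm=0$ and an exact sequence
\[0\to\Gm\to j_*\Gm\to\textstyle\bigoplus_i\iota_{i*}\ZZ\to0.\]
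Moreover $\H^1(D_i,\ZZ)=0$ and $\H^2(D_i,\ZZ)=\H^1(D_i,\QQ/\ZZ)$. Lemma \ref{lm:tame} and the Leray spectral sequence then give an exact sequence
\[0\to\Br(\Mbar_g)\{p\}\to\Br(\Mcal_g)\{p\}\xrightarrow{(\res_i)}\bigoplus_i\H^1(D_i,\QQ_p/\ZZ_p)\xrightarrow{\partial}\H^3(\Mbar_g,\Gm).\]
For $0<i<g/2$ we have $D_i=\Mbar_{i,1}\times\Mbar_{g-i,1}$. For $i=0$ and $i=g/2$, ordering the branches at the node defines a double cover $\varepsilon_i$ of $D_i$, with total space $\Mbar_{g-1,2}$ and $\Mbar_{g/2,1}\times\Mbar_{g/2,1}$ respectively. By (M1), the group $\H^1(D_i,\QQ/\ZZ)$ equals $\H^1(\bfk,\QQ/\ZZ)$ in the first case and $\H^1(\bfk,\QQ/\ZZ)\oplus\ZZ/2\ZZ\cdot\varepsilon_i$ in the second.

\begin{prop}\label{prop:bound}
A class $\beta\in\Br(\Mcal_{g,\bfk})\{p\}$ is constant if and only if $\res_0\beta$ is constant. In particular, the quotient $\Br(\Mcal_{g,\bfk})\{p\}/\Br(\bfk)\{p\}$ is zero for $p$ odd and has order at most two for $p=2$.
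\end{prop}
\begin{proof}
Suppose that $\res_0\beta$ is constant. Then $\res_i\beta$ is a constant class $\chi_i$, except that for $g$ even and $p=2$ the residue along $\Delta_{g/2}$ may have an extra term $c\,\varepsilon_{g/2}$. Up to a sign convention,
\begin{equation}\label{eq:gysin}
\textstyle\sum_i\chi_i\cup\delta_i+c\,\partial\varepsilon_{g/2}=0\quad\text{in }\H^3(\Mbar_g,\Gm).
\end{equation}
For any field $F$, cup product with $\Ocal(1)$ gives an injection $\H^2(F,\ZZ)\to\H^3(\PP^1_F,\Gm)$. This follows from the Hochschild--Serre spectral sequence, as $\PP^1$ has trivial Brauer group over a separably closed field.

We first show that $c=0$. Let $F=\overline\bfk(s)$, so that the $\chi_i$ vanish over $F$. Take the universal curve over $\Mbar_{0,4}$ and two copies of a fixed smooth $2$-pointed curve of genus $g/2-1$. Attach one copy to the markings $1,2$ and the other to the markings $3,4$. The permutation $(13)(24)$ acts trivially on $\Mbar_{0,4}$, so it induces an involution of this family. Twist the family by this involution and a separable quadratic extension $F'/F$.

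We obtain a map $\PP^1_F\to\Mbar_g$. It meets $\Delta_{g/2}$ transversally, and only at the rational point $\{12|34\}$. There the involution exchanges the branches at the separating node, so $\varepsilon_{g/2}$ pulls back to $[F'/F]$. Hence $\partial\varepsilon_{g/2}$ pulls back to $[F'/F]\cup\Ocal(1)\neq0$, and $c=0$.

Now pulling back \eqref{eq:gysin} along $B_i$ gives $\chi_i=0$. So $\beta$ extends to $\Mbar_g$, and it is constant by Theorem \ref{thm:stable}.
\end{proof}

\subsection{An explicit generator: the Schwarzian derivative in characteristic two}\label{sub:alpha}
In this subsection $U$ is an affine scheme, \'etale over $\Mcal_{g,\FF_2}$, and $\pi\colon C\to U$ is the corresponding curve. We denote the Kodaira--Spencer isomorphism by $\kappa\colon\pi_*\omega^2\to\Omega^1_U$.

A \emph{coordinate} is an \'etale map $x$ from an open subset of $C$ to $\mathbb{A}^1_U$. If $y$ is another coordinate, write $y_1,y_2,y_3$ for its first three divided derivatives with respect to $x$, and set
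\[b(x,y)=\frac{y_2}{y_1}\,dx,\qquad s(x,y)=\Bigl(\frac{y_3}{y_1}-\frac{y_2^2}{y_1^2}\Bigr)dx^2.\]
These expressions make sense over $\ZZ$ and are cocycles by the chain rule. They are $\frac12\dlog y_1$ and one sixth of the Schwarzian derivative.

In characteristic two the derivative of $y_1$ is zero and the derivative of $y_2$ is $y_3$. The first fact shows that the operator $\nabla\colon\omega\to\omega^2$, $f\,dx\mapsto f_1\,dx^2$, does not depend on the coordinate. The second gives
\begin{equation}\label{eq:miura}
s(x,y)=\nabla b(x,y)+b(x,y)^2.
\end{equation}
A \emph{half-connection} is a collection of relative $1$-forms $b_x$, one for each coordinate, with $b_x-b_y=b(x,y)$. A \emph{projective connection} is a collection of quadratic differentials $q_x$ with $q_x-q_y=s(x,y)$.

The following lemma is well known in characteristic zero; see \cite{BS}. The argument with the Bergman kernel also works here.

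\begin{lm}\label{lm:bergman}
Every projective connection $q$ on $C$ determines a connection $\nabla^q$ on the line bundle $\lambda$ over $U$, compatibly with \'etale base change. It satisfies $\nabla^{q+\phi}=\nabla^q+\kappa(\phi)$ for $\phi\in\H^0(C,\omega^2)$.
\end{lm}
\begin{proof}
Consider sections $B$ of $\omega\boxtimes\omega$ on $C\times_UC$ with a double pole of leading coefficient $1$ along the diagonal. Pushing forward along the second projection, we see that the obstruction to their existence is a section of $R^1\pi_*(\pi^*\EE\otimes\omega)=\EE$. This section is defined on $\Mcal_{g,\ZZ}$. It vanishes over $\mathbb{C}$, where the Bergman kernel exists, so it is zero. Thus $B$ exists, and it is unique up to $\EE\otimes\EE$. By the residue theorem in the first variable,
\[B=\Bigl(\frac{1}{(x-x')^2}+r(x,x')\Bigr)dx\,dx'\]
with $r$ regular. A Taylor expansion shows that $q(B)_x=r(x,x)\,dx^2$ is a projective connection. For $t\in\EE\otimes\EE$ we have $q(B+t)=q(B)+\mu(t)$, where $\mu\colon\EE\otimes\EE\to\pi_*\omega^2$ is multiplication.

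The section $B$ also splits the Hodge filtration. Represent a class in $\H^1(C,\Ocal)$ by the principal part of a function $h$ along a relative divisor $Q$, and set
\[\eta_h(x)=\Res_{x'\in Q}h(x')B(x,x').\]
The form $\eta_h$ is regular on $C\smallsetminus Q$. The form $\eta_h+dh$ is the residue along $Q+x$, so it is regular near $Q$. Hence $(\eta_h,\eta_h+dh,h)$ is a \v{C}ech--de Rham cocycle lifting the class of $h$. If $h$ is a global function with poles on $Q$, the residue theorem shows that this cocycle is a coboundary. So we have a splitting, which is unchanged when $Q$ is enlarged. Replacing $B$ by $B+t$ changes it by $t$, viewed as a map $\H^1(C,\Ocal)\to\EE$.

Composing the Gauss--Manin connection with the resulting projection to $\EE$ gives a connection on $\EE$. Let $\nabla^B$ be its determinant. The map $\EE\to\H^1(C,\Ocal)\otimes\Omega^1_U$ induced by the Gauss--Manin connection is cup product with the Kodaira--Spencer class \cite[1.4.1.7]{Katz}. Taking traces, we get $\nabla^{B+t}=\nabla^B+\kappa(\mu(t))$. So $\nabla^q=\nabla^B+\kappa(q-q(B))$ does not depend on $B$.
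\end{proof}

We extend $\kappa$ to quadratic differentials with poles. Let $P_1,\dots,P_m$ be disjoint sections of $\pi$, with $m\geq1$, and let $x_i$ be a coordinate vanishing along $P_i$. Let $C^\circ$ be the complement of the sections. A vector field $v$ on $U$ lifts to a vector field $\tilde v$ on the affine scheme $C^\circ$. For $\phi\in\H^0(C^\circ,\omega^2)$ define $\kappa(\phi)\in\Omega^1_U$ by
\[\kappa(\phi)(v)=\sum_i\Res_{P_i}\bigl(\tilde v(x_i)\,\phi/dx_i\bigr).\]
By the residue theorem this does not depend on $\tilde v$. It is additive in $\phi$, and it is unchanged if we add a section along which $\phi$ is regular. For regular $\phi$ it is the usual \v{C}ech description of $\kappa$.

\begin{lm}\label{lm:square}
For $\eta\in\H^0(C^\circ,\omega)$, the form $\kappa(\eta^2)$ is closed and $\Car\kappa(\eta^2)=\kappa(\nabla\eta)$.
\end{lm}
\begin{proof}
Set $a=\kappa(\eta^2)$. We claim that for every vector field $v$,
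\begin{equation}\label{eq:square}
a(v^2)+v(a(v))=\kappa(\nabla\eta)(v)^2.
\end{equation}
The right side is additive in $v$, so polarizing \eqref{eq:square} gives $da=0$. The lemma then follows from \eqref{eq:cartier}.

We use $\tilde v^2$ as a lift of $v^2$, and check \eqref{eq:square} at each $P_i$ separately. In $\Ocal_U((x))$, with $x=x_i$, write $\tilde v=v+f\partial_x$, where $v$ acts on coefficients, and write $\eta=u\,dx$. Then $\tilde v^2(x)=v(f)+ff'$ and $v(u^2)=0$. The contribution of $P_i$ to the left side is
\[\Res\bigl((v(f)+ff')u^2+v(f)u^2\bigr)dx=\Res(ff'u^2dx).\]
The series $f'$ and $u^2$ contain only even powers of $x$, and the odd part of $f$ is $xf'$. So this residue equals
\[\Res\bigl(x(f'u)^2dx\bigr)=\bigl(\Res f'u\,dx\bigr)^2=\bigl(\Res fu'\,dx\bigr)^2.\]
This is the contribution of $P_i$ to the right side.
\end{proof}

Half-connections form a torsor under $\omega$ on $C$. Its class in $R^1\pi_*\omega=\Ocal_U$ is $g-1$. Indeed, over $\ZZ$ twice this class is the degree of $\omega$, up to sign. So, given a section $P$, there is a half-connection $b$ with at most a simple pole along $P$, and its residue is $r=g-1\in\FF_2$. If $x$ vanishes along $P$, then $\nabla b_x$ and $b_x^2$ have the same polar part $r\,dx^2/x^2$. By \eqref{eq:miura},
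\[q(b)_x=\nabla b_x+b_x^2\]
is a projective connection which is regular on all of $C$.

A \emph{datum} on $U$ consists of a section $P$, a coordinate vanishing along $P$, a half-connection $b$ as above, and a generator $e$ of $\lambda$. Data exist \'etale locally. To a datum indexed by $i$ we attach the form
\[\theta_i=\nabla^{q(b_i)}(e_i)/e_i\in\Omega^1_U.\]
If two data have disjoint sections, then $b_i-b_j$ is a relative $1$-form with poles on them, and we set $z_{ij}=\kappa((b_i-b_j)^2)$. By Lemmas \ref{lm:bergman} and \ref{lm:square}, the form $z_{ij}$ is closed and
\begin{equation}\label{eq:theta}
\theta_i-\theta_j=(1-\Car)z_{ij}+\dlog(e_i/e_j).
\end{equation}
For three data with disjoint sections we have $z_{ij}+z_{jk}=z_{ik}$, since squaring is additive. For two arbitrary data, choose locally a third one whose section is disjoint from both, and set $z_{ij}=z_{ik}+z_{kj}$. Comparing two choices with a fourth datum shows that this is well defined. The cocycle identity and \eqref{eq:theta} then hold for all data.

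Now extend scalars to $\FF_4$ and choose $\zeta\in\FF_4$ with $\zeta^2+\zeta=1$. Since $\zeta^{1/2}=\zeta^2$, we have $(1-\Car)(\zeta\dlog u)=\dlog u$. So \eqref{eq:theta} becomes
\[\theta_i-\theta_j=(1-\Car)w_{ij},\qquad w_{ij}=z_{ij}+\zeta\dlog(e_i/e_j),\]
and $w_{ij}$ is a cocycle of closed forms. By \eqref{eq:nu}, the sheaves $\{a\in Z^1:(1-\Car)a=\theta_i\}$ are $\nu$-torsors. They glue by translation by $w_{ij}$, and define a class
\[\tilde\alpha_\zeta\in\H^1(\Mcal_{g,\FF_4},\nu).\]
We let $\alpha\in\Br(\Mcal_{g,\FF_4})_2$ be its image. Everything in the construction except $\zeta$ is defined over $\FF_2$. Hence the Galois conjugate of $\tilde\alpha_\zeta$ is
\begin{equation}\label{eq:conj}
\tilde\alpha_{\zeta+1}=\tilde\alpha_\zeta+\lambda.
\end{equation}

\begin{prop}\label{prop:alpha}
Let $\bfk$ be a finitely generated field of characteristic two. If $\FF_4\subset\bfk$, then $\Br(\Mcal_{g,\bfk})\{2\}=\Br(\bfk)\{2\}\oplus\ZZ/2\ZZ\cdot\alpha$. Otherwise $\Br(\Mcal_{g,\bfk})\{2\}=\Br(\bfk)\{2\}$.
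\end{prop}
\begin{proof}
By Corollary \ref{cor:pic} and \eqref{eq:kummer}, the class $\alpha$ has exactly two lifts to $\H^1(\Mcal_{g,\overline\bfk},\nu)$, namely $\tilde\alpha_\zeta$ and $\tilde\alpha_\zeta+\lambda$. By \eqref{eq:conj} they are exchanged by any automorphism of $\overline\bfk$ that moves $\zeta$. So neither lift is zero, and $\alpha$ is nonzero over $\overline\bfk$. With Proposition \ref{prop:bound} this proves the first statement.

Suppose $\FF_4\not\subset\bfk$, and let $\beta$ be a nonconstant $2$-primary class. We may assume that $\beta$ vanishes at a rational point of $\Mcal_g$. Then $2\beta=0$ by Proposition \ref{prop:bound}, so $\beta$ lifts to a class $\tilde\beta\in\H^1(\Mcal_{g,\bfk},\nu)$. The residue $\res_0\beta$ remains nonconstant over $\bfk(\zeta)$, so $\beta-\alpha$ is constant over that field. Over $\overline\bfk$, the class $\tilde\beta$ is then a lift of $\alpha$ fixed by all automorphisms of $\overline\bfk/\bfk$. One of these moves $\zeta$, a contradiction.
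\end{proof}

\subsection{Theta-characteristics at the prime two}\label{sub:gamma}
The odd theta-characteristics form an \'etale cover of degree $28$ of $\Mcal_{3,\ZZ[1/2]}$. The second Stiefel--Whitney class of the permutation representation of $S_{28}$ therefore defines a class $\gamma\in\Br(\Mcal_{3,\ZZ[1/2]})_2$. The main theorem of \cite{DLP3} gives
\begin{equation}\label{eq:dlp}
\Br(\Mcal_{3,\bfk})\{2\}=\Br(\bfk)\{2\}\oplus\ZZ/2\ZZ\cdot\gamma\qquad\text{if }{\rm char}(\bfk)\neq2.
\end{equation}
As in \cite{JP}, we evaluate $\gamma$ on hyperelliptic curves. Over a field of characteristic two, let $a_1,\dots,a_4$ be distinct and consider the curve in $\PP(1,1,4)$ given by
\begin{equation}\label{eq:curve}
y^2+hy=\sum_{i=1}^4u_i\Bigl(\frac{h}{x-a_i}\Bigr)^2,\qquad h=\prod_{i=1}^4(x-a_i).
\end{equation}
It has arithmetic genus three. By the Jacobian criterion it is smooth, except for one node over $x=a_i$ for each $i$ with $u_i=0$.

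\begin{prop}\label{prop:gamma}
Let $R$ be a discrete valuation ring of mixed characteristic $(0,2)$ with fraction field $K$. No class $\gamma+c$ with $c\in\Br(K)$ extends to $\Mcal_{3,R}$.
\end{prop}
\begin{proof}
After extending $R$, we may assume that it is complete, that it contains $\sqrt{-1}$, and that its residue field is algebraically closed. Then $\Br(K)=0$. Let $R'$ be the strict henselization of $R[u,v]$ at the prime generated by the maximal ideal of $R$, and let $K'$ be its fraction field. Since $\Br(R')=0$, it suffices to find a smooth curve over $R'$ on whose generic fiber $\gamma$ is nonzero.

Choose $a_1,\dots,a_4\in R$ with distinct reductions, and set $(u_1,\dots,u_4)=(u,v,1,1)$. Write
\[\prod_{i=1}^4\bigl((x-a_i)^2-4u_i\bigr)=h^2+4f.\]
The curve $y^2+hy=f$ reduces to \eqref{eq:curve}, so it is smooth over $R'$. The Weierstrass points of its generic fiber are $x=a_i\pm2\sqrt{u_i}$. Its odd theta-characteristics correspond to the pairs of distinct Weierstrass points, so their \'etale algebra is
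\[K'^{\,8}\times K'(\sqrt u)^4\times K'(\sqrt v)^4\times K'(\sqrt u,\sqrt v).\]
The total Stiefel--Whitney class is $(1+\{u\})^5(1+\{v\})^5(1+\{uv\})$. As $-1$ is a square, the value of $\gamma$ is the quaternion class $(u,v)$.

If this class were zero, the equation $X^2=uY^2+vZ^2$ would have a nonzero solution in the residue field of $R'$. Differentiating gives $Y^2du+Z^2dv=0$. Since $du$ and $dv$ are independent, we get $X=Y=Z=0$, a contradiction.
\end{proof}

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $g\geq3$ and let $S$ be a connected regular noetherian scheme. Then
\[\Br(\Mcal_{g,S})=\begin{cases}
\Br(S)\oplus\ZZ/2\ZZ\cdot\gamma&\text{if $g=3$ and $2$ is invertible on $S$,}\\
\Br(S)\oplus\ZZ/2\ZZ\cdot\alpha&\text{if $S$ is a scheme over $\FF_4$,}\\
\Br(S)&\text{otherwise.}
\end{cases}\]
\end{thm}
\begin{proof}
Note that $\Mcal_g$ has a point over every local ring: lift the equation $y^2+hy=f$ of a smooth hyperelliptic curve over the residue field.

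Let first $S=\Spec(\bfk)$. By a limit argument we may assume that $\bfk$ is finitely generated. In characteristic $p>0$, the $p$-primary part is given by Propositions \ref{prop:bound} and \ref{prop:alpha}. Let $\ell$ be a prime different from the characteristic. For $(g,\ell)=(3,2)$ we use \eqref{eq:dlp}, so assume that we are not in this case.

The mapping class group $\Gamma_g$ is perfect. By \cite{KS} the group $\H_2(\Gamma_g,\ZZ)$ is $\ZZ$ for $g\geq4$, and it is $\ZZ$ or $\ZZ\oplus\ZZ/2\ZZ$ for $g=3$. The stack $\Mcal_g$ is the complement of a relative normal crossings divisor in a smooth proper stack over $\ZZ$, so its cohomology modulo $\ell$ is the same in all characteristics other than $\ell$. Hence
\[\H^2(\Mcal_{g,\bfk^{\rm sep}},\mu_\ell)\simeq\H^2(\Gamma_g,\ZZ/\ell\ZZ)=\ZZ/\ell\ZZ.\]
By Corollary \ref{cor:pic} and the Kummer sequence, $\Br(\Mcal_{g,\bfk^{\rm sep}})\{\ell\}=0$. The units of $\Mcal_{g,\bfk^{\rm sep}}$ are constant and $\H^1(\bfk,\ZZ\lambda)=0$. So the Hochschild--Serre spectral sequence gives $\Br(\Mcal_{g,\bfk})\{\ell\}=\Br(\bfk)\{\ell\}$. This proves the theorem over fields.

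In general let $K$ be the function field of $S$, so that $\Br(\Mcal_{g,S})\subset\Br(\Mcal_{g,K})$. Suppose that $c\in\Br(K)$ extends to $\Mcal_{g,S}$. Evaluating at points over the local rings of $S$, we see that $c\in\Br(\Ocal_{S,s})$ for all $s$. Hence $c\in\Br(S)$.

It remains to decide when a nonconstant class over $K$ extends. If $\FF_4\subset K$, then $S$ is a scheme over $\FF_4$ because it is normal, and $\alpha$ extends. If $g=3$ and $2$ is invertible on $S$, then $\gamma$ extends. In the only remaining case, $g=3$ and $2$ is nonzero and not invertible. Then $S$ has a point of codimension one and residue characteristic two. By Proposition \ref{prop:gamma}, no nonconstant class extends.
\end{proof}

The theorem leaves two questions about characteristic two open.
\begin{enumerate}
\item What is the index of $\alpha$ at the generic point of $\Mcal_g$?
\item What is the Brauer group of $\Acal_g$ over $\overline{\FF}_2$ for $g\geq4$?
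\end{enumerate}

\section{The Brauer group of $\Acal_3$}
We deduce the Brauer group of $\Acal_3$ from that of $\Mcal_3$ by means of the Torelli morphism $\tau\colon\Mcal_3\to\Acal_3$, as is done in \cite{DLP3} away from the characteristic. The following facts hold over every field \cite{OU}, \cite{Ser}.
\begin{enumerate}
\item The morphism $\tau$ is representable, injective on isomorphism classes of geometric points, and finite over the open substack of indecomposable threefolds.
\item The automorphism group of the polarized Jacobian is ${\rm Aut}(C)$ if $C$ is hyperelliptic, with the hyperelliptic involution acting as $-1$. Otherwise it is ${\rm Aut}(C)\times\{\pm1\}$.
\end{enumerate}
By Noether's theorem, $\tau$ is \'etale on the non-hyperelliptic locus $\Ucal\subset\Mcal_3$. Twisting Jacobians by $-1$ therefore identifies $\Vcal=\Ucal\times{\rm B}(\ZZ/2\ZZ)$ with a dense open substack of $\Acal_3$. Over $\Vcal$, the morphism $\tau$ is the tautological $\ZZ/2\ZZ$-torsor, which we call $\epsilon$.

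\begin{lm}\label{lm:kernel}
Over any field $\bfk$, the kernel of $\tau^*\colon\Br(\Vcal)\to\Br(\Ucal)$ consists of the cyclic classes $(\epsilon,c)$ with $c\in\bfk^\times$.
\end{lm}
\begin{proof}
The discriminant of plane quartics trivializes $9\lambda$ on $\Ucal$. So in $\Pic(\Mcal_3)=\ZZ\lambda$, the class $9\lambda$ is a multiple of the irreducible hyperelliptic divisor. It follows that $\Ocal(\Ucal)^\times=\bfk^\times$ and that $\Pic(\Ucal)$ has odd order. By the Hochschild--Serre spectral sequence of $\epsilon$, the kernel is the image of $\H^2(\ZZ/2\ZZ,\bfk^\times)$.
\end{proof}

\begin{prop}\label{prop:torelli}
Over any field $\bfk$, the map $\tau^*\colon\Br(\Acal_3)\to\Br(\Mcal_3)$ is injective.
\end{prop}
\begin{proof}
Let $\beta$ be in the kernel, so that $\beta|_\Vcal=(\epsilon,c)$. Choose a hyperelliptic curve $C$ over $\bfk$. Let $A$ and $A'$ be the universal deformation rings over $\bfk$ of the polarized Jacobian and of $C$. Both are power series rings. By (1) and (2) we have $\Spec(A)\times_{\Acal_3}\Mcal_3=\Spec(A')$. So the extension of fraction fields is the quadratic extension defined by $\epsilon$. Its involution $\sigma$ preserves $A'$ and acts trivially on the residue field $\bfk$.

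The class $\beta$ vanishes at the closed point of $\Spec(A)$, hence on $\Spec(A)$. Therefore $c=z\,\sigma(z)$ for some $z$ in the fraction field of $A'$. The divisor of $z$ is anti-invariant under $\sigma$ and $A'$ is factorial. So $z=w\,h/\sigma(h)$ for some $h\in A'$ and some unit $w$. Then $c=w\,\sigma(w)$. Reducing modulo the maximal ideal, we see that $c$ is a square in $\bfk$. Thus $\beta=0$.
\end{proof}

\begin{prop}\label{prop:noalpha}
Over a field $\bfk\supset\FF_4$, the class $\alpha$ is not in the image of $\tau^*$.
\end{prop}
\begin{proof}
Suppose that $\tau^*\beta=\alpha$. We may assume that $\bfk$ is finitely generated. By Lemma \ref{lm:kernel}, after adjoining a square root to $\bfk$, the restriction $\beta|_\Vcal$ is pulled back from $\Ucal$. Consider the projection and the twisting map $\Acal_3\times{\rm B}(\ZZ/2\ZZ)\to\Acal_3$. The two pullbacks of $\beta$ agree on $\Vcal\times{\rm B}(\ZZ/2\ZZ)$, so they are equal. Hence $\alpha$ takes the same value on a hyperelliptic curve and on all its quadratic twists.

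Consider the curve \eqref{eq:curve} over $\bfk(s)[t]_{(t)}$, with $\{a_1,\dots,a_4\}=\FF_4$ and $(u_1,\dots,u_4)=(t,1,1,1)$. Consider also the twist obtained by adding $sh^2$ to the right side. Both curves have regular total space and an irreducible special fiber with one node. So both meet $\Delta_0$ transversally, away from the rest of the boundary. In terms of $z=y/h$, the branches at the node are given by
\[z^2+z=e\quad\text{and}\quad z^2+z=e+s,\qquad\text{where }e=\textstyle\sum_{i>1}(a_1-a_i)^{-2}.\]
By Propositions \ref{prop:bound} and \ref{prop:alpha}, the residue $\res_0\alpha$ is $\varepsilon_0$ plus a constant class. So the residues at $t=0$ of the two values of $\alpha$ differ by the Artin--Schreier class of $s$. This class is nonzero over $\bfk(s)$, a contradiction.
\end{proof}

\begin{thm}
Let $S$ be a connected regular noetherian scheme.
\begin{enumerate}
\item If $2$ is invertible on $S$, then $\Br(\Acal_{3,S})=\Br(S)\oplus\ZZ/2\ZZ$.
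\item Otherwise $\Br(\Acal_{3,S})=\Br(S)$.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition \ref{prop:torelli}, applied to the function field of $S$, shows that $\Br(\Acal_{3,S})$ is a subgroup of $\Br(\Mcal_{3,S})$ containing $\Br(S)$. Over $\ZZ[1/2]$, the quadratic forms of Arf invariant one that refine the Weil pairing on the $2$-torsion form an \'etale cover of $\Acal_3$. It pulls back to the cover of odd theta-characteristics \cite{Mum}. So the subgroup contains $\gamma$ when $2$ is invertible. By Proposition \ref{prop:noalpha} it never contains $\alpha$. We conclude by Theorem \ref{thm:main}.
\end{proof}

\end{document}
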